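\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\meas}{meas}

\allowdisplaybreaks[3]

\begin{document}
\title[Dilated sums beyond the critical line]{Dilated sums beyond the critical line\\ and the functional equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_\alpha$ be twice the even part of the periodized Hurwitz zeta function $\zeta(1-\alpha,\{x\})$. For $\alpha>1/2$, the mean square of a sum of dilates of $f_\alpha$ is a multiple of a GCD sum. For $0<\alpha<1/2$, where $f_\alpha$ is not square integrable, we show that
\[
\sup_{|\M|=N}\int_0^1\Big|\sum_{n\in\M}f_\alpha(nx)\Big|\,dx
=N^{1-\alpha}\exp\left((C(\alpha)+o(1))\Big(\frac{\log N}{\log\log N}\Big)^{\alpha}\right)
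\]
with an explicit constant $C(\alpha)$. Thus the symmetry between $\alpha$ and $1-\alpha$, which is known to be absent from GCD sums, does leave a trace in the dilated sums from which they arise. The proof rests on an asymptotic formula, uniform in the coefficients, for the tail of the distribution of $\sum a_nf_\alpha(nx)$. As an application, we find the optimal almost everywhere error term for $\sum_{k\le N}\|n_kx\|^{\alpha-1}$ along arbitrary integer sequences.
\end{abstract}

\maketitle

\section{Introduction}

The largest possible size of the greatest common divisor (GCD) sum
\begin{equation}\label{gcd}
\sum_{m,n\in\M}\frac{(m,n)^{2\alpha}}{(mn)^{\alpha}},
\end{equation}
where $\M$ is a set of $N$ positive integers, was found by G\'al \cite{G} for $\alpha=1$. For $1/2<\alpha<1$, Aistleitner, Berkes, and Seip \cite{ABS} showed that it is
\begin{equation}\label{abs}
N\exp\left(c\,\frac{(\log N)^{1-\alpha}}{(\log\log N)^{\alpha}}\right)
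\end{equation}
with $c$ between two positive constants depending on $\alpha$. The case $\alpha=1/2$ was settled by Bondarenko and Seip \cite{BS} and by de la Bret\`eche and Tenenbaum \cite{BT}. These results run parallel to what is known about large values of $|\zeta(\alpha+it)|$ for $t\le N$. This led Bondarenko, Hilberdink, and Seip \cite{BHS} to ask whether the functional equation is reflected in the range $0<\alpha<1/2$. Their answer was negative: the maximum of \eqref{gcd} is then $N^{2-2\alpha}(\log N)^{O(1)}$, and the expected factor $\exp((\log N)^{\alpha+o(1)})$ does not appear.

Our aim is to show that this factor does appear if one continues past $\alpha=1/2$ not the expression \eqref{gcd}, but the object that it measures. For $0<\alpha<1$, let $f_\alpha$ be the function of period $1$ given on $(0,1)$ by Hurwitz's formula
\begin{equation}\label{hurwitz}
f_\alpha(x):=\zeta(1-\alpha,x)+\zeta(1-\alpha,1-x)
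=\frac{4\Gamma(\alpha)\cos(\pi\alpha/2)}{(2\pi)^{\alpha}}\sum_{j=1}^\infty\frac{\cos 2\pi jx}{j^{\alpha}}.
\end{equation}
Throughout, $a=(a_n)$ is a real sequence, finitely supported unless it is the coefficient sequence of an infinite series. When $\alpha>1/2$, Mikol\'as's extension \cite{M} of Franel's identity says that the mean square of $\sum a_nf_\alpha(nx)$ is a constant times
\begin{equation}\label{mikolas}
\sum_{m,n}a_ma_n\frac{(m,n)^{2\alpha}}{(mn)^{\alpha}}
=\sum_{q=1}^\infty\phi_{2\alpha}(q)\Big|\sum_{n:\,q|n}\frac{a_n}{n^{\alpha}}\Big|^2,
\qquad \phi_{2\alpha}(q):=q^{2\alpha}\prod_{p|q}(1-p^{-2\alpha}).
\end{equation}
It is through such identities that GCD sums govern series of dilated functions; see \cite{ABS,ABSW}. For $\alpha<1/2$ the link is broken, since $f_\alpha(x)=\|x\|^{\alpha-1}+O(1)$ is not square integrable. (Here $\|x\|$ is the distance from $x$ to the nearest integer.) But $f_\alpha$ is still integrable, so that G\'al's problem makes sense in $L^1$.

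We assume from now on that $0<\alpha<1/2$, and we allow all implied constants to depend on $\alpha$. Set
\[
C(\alpha):=\left(\frac{\pi}{\sin\frac{\pi\alpha}{1-\alpha}}\right)^{1-\alpha}
\quad\text{and}\quad
\LL(N):=\exp\left(\Big(\frac{\log N}{\log\log N}\Big)^{\alpha}\right),
\]
with the convention that $\LL(N)=1$ for $N<16$.

\begin{theorem}\label{main}
As $N\to\infty$, we have
\[
\sup_{|\M|=N}\int_0^1\Big|\sum_{n\in\M}f_\alpha(nx)\Big|\,dx=N^{1-\alpha}\LL(N)^{C(\alpha)+o(1)}.
\]
\end{theorem}

The relation $|\zeta(\alpha+it)|\asymp t^{1/2-\alpha}|\zeta(1-\alpha+it)|$ suggests comparing this with $N^{1/2-\alpha}$ times the square root of \eqref{abs} taken at $1-\alpha$. The power of $N$ and the power of $\log N$ in the exponent are then exactly as predicted. The power of $\log\log N$ is not: it is $-\alpha$ rather than $\alpha-1$, so the sums are somewhat larger than the analogy suggests.

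The central point is to find a substitute for \eqref{mikolas}. We write $\rho:=1/(1-\alpha)$, so that $1<\rho<2$, and define
\[
E(a):=\left(\sum_{q=1}^\infty\phi(q)\Big|\sum_{n:\,q|n}\frac{a_n}{n^{1-\alpha}}\Big|^{\rho}\right)^{1/\rho},
\]
where $\phi$ is Euler's function. At $\alpha=1/2$, the quantity $E(a)^\rho$ coincides with \eqref{mikolas}, but it moves away from the critical line with $n^{1-\alpha}$ in place of $n^{\alpha}$. We also let $\F_\alpha$ be the class of real functions $f$ of period $1$ and mean zero that are continuously differentiable on $(0,1)$ and satisfy $f'(x)=O(\|x\|^{\alpha-2})$. This class contains $f_\alpha$ and $\zeta(1-\alpha,\{x\})$, as well as $\|x\|^{\alpha-1}$ and $\{x\}^{\alpha-1}$ with their means subtracted.

\begin{theorem}\label{tail}
Put $\delta:=(2-\rho)/12$. Uniformly for $a\neq0$ and $\lambda>0$, we have
\begin{equation}\label{tailasym}
\meas\Big\{x\in(0,1):\ \Big|\sum_n a_nf_\alpha(nx)\Big|>\lambda E(a)\Big\}=2\lambda^{-\rho}+O(\lambda^{-\rho-\delta}),
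\end{equation}
and, for every $f$ in $\F_\alpha$,
\begin{equation}\label{tailclass}
\meas\Big\{x\in(0,1):\ \Big|\sum_n a_nf(nx)\Big|>\lambda E(|a|)\Big\}\ll_f\lambda^{-\rho}.
\end{equation}
\end{theorem}

The constants here do not depend on the number of terms. Integrating \eqref{tailasym}, and also using it for one large fixed $\lambda$, we get
\begin{equation}\label{norms}
\left(\int_0^1\Big|\sum_n a_nf_\alpha(nx)\Big|^s dx\right)^{1/s}\asymp_s E(a),\qquad 0<s<\rho.
\end{equation}
In particular, Theorem~\ref{main} is equally true in every $L^s$ to which $f_\alpha$ belongs.

When the dilations are restricted to $1,\ldots,N$, even the power of $\log\log N$ obeys the symmetry. For $1/2<\sigma<1$, Hilberdink \cite{H} proved that the logarithm of the largest eigenvalue of the matrix $(m,n)^{2\sigma}/(mn)^{\sigma}$, $m,n\le N$, has order $(\log N)^{1-\sigma}/\log\log N$. We find the same order at $\alpha=1-\sigma$:

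\begin{theorem}\label{segment}
For large $N$,
\[
\log\max_{|a_1|^\rho+\cdots+|a_N|^\rho=1}\int_0^1\Big|\sum_{n=1}^N a_nf_\alpha(nx)\Big|\,dx\asymp\frac{(\log N)^{\alpha}}{\log\log N}.
\]
\end{theorem}

Our last result carries the almost everywhere theory of Aistleitner, Berkes, Seip, and Weber \cite[Theorem 2]{ABSW} from $1/2<\alpha<1$ to functions that are not square integrable, and it does so with the best possible constant.

\begin{theorem}\label{ae}
Let $f$ be in $\F_\alpha$, let $n_1,n_2,\ldots$ be distinct positive integers, and let $C>C(\alpha)$. Then $\sum_k a_kf(n_kx)$ converges almost everywhere whenever
\begin{equation}\label{weyl}
\sum_{k=1}^\infty\big(|a_k|\LL(k)^C\big)^\rho<\infty,
\end{equation}
and for almost every $x$ we have
\begin{equation}\label{growth}
\sum_{k=1}^N f(n_kx)=O\big(N^{1-\alpha}\LL(N)^C\big).
\end{equation}
If $f(x)=\|x\|^{\alpha-1}-2^{1-\alpha}/\alpha$, then there is an increasing sequence $(n_k)$ with the following property. For every $C<C(\alpha)$, the bound \eqref{growth} fails almost everywhere, and some series $\sum_k a_kf(n_kx)$ satisfying \eqref{weyl} diverges almost everywhere.
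\end{theorem}

Sums of negative powers of $\|n_kx\|$ have been studied extensively for $n_k=k$, where continued fractions are available; see \cite{BHV,BFH} and their references. For arbitrary sequences, the natural approach is to truncate the singularity and apply the bounds for GCD sums at $\alpha=1/2$. This costs a factor $\exp((\log N)^{1/2+o(1)})$ for every $\alpha$, and therefore cannot give the results above.

We prove Theorem~\ref{tail} in the next section by grouping the singularities according to reduced fractions. The one deep input is a bilinear estimate of Koukoulopoulos, Maynard, and Yang \cite{KMY}, which grew out of the proof of the Duffin--Schaeffer conjecture \cite{KM}. The remaining theorems then become extremal problems for $E(a)$. Theorem~\ref{segment} is proved in Section~\ref{segsec}, the two halves of Theorem~\ref{main} in Sections~\ref{above} and~\ref{below}, and Theorem~\ref{ae} in Section~\ref{aesec}. We stress that our results give no new bounds for $\zeta(s)$ itself. We also do not know what happens if the singularity of $f$ is moved to an irrational point.

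In the proofs we use the notation
\[
\beta:=1-\alpha=1/\rho,\qquad \gamma:=\rho-1=\alpha\rho,\qquad
I:=\int_0^\infty\frac{dv}{(1+v)v^{\gamma}}=\frac{\pi}{\sin\pi\gamma}.
\]
Thus $0<\gamma<1$, $\beta\gamma=\alpha$, and $C(\alpha)=I^\beta$. The letter $p$ is reserved for primes.

\section{Proof of Theorem~\ref{tail}}

Let $(\Delta_q)_{q\ge1}$ be a finitely supported sequence of nonnegative numbers. We put
\[
\mu_q:=\phi(q)\Delta_q,\qquad \Psi:=\sum_q\mu_q,\qquad D(q,r):=[q,r]\max(\Delta_q,\Delta_r),
\]
and we let $\omega_t(q,r)$ be the number of primes $p\le t$ dividing $qr/(q,r)^2$. Sums over $q$ and $r$ are restricted to the support of the sequence. The following is a special case of \cite[Proposition 7.3]{KMY}, applied with $\psi(q)=q\Delta_q$.

\begin{lemma}[Koukoulopoulos--Maynard--Yang]\label{kmy}
For $0<\eps<1$, $t\ge1$, and $y>0$, we have
\[
\sum_{\substack{D(q,r)\le y\\ \omega_t(q,r)\ge\log t}}\mu_q\mu_r\ll_\eps t^{-5}y^{1-\eps}\Psi^{1+\eps}.
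\]
\end{lemma}

In \cite{KMY} it is assumed that $y\ge1$. The general case follows from the case $y=1$ on replacing $\Delta_q$ by $\Delta_q/y$.

Let $J$ be one of the intervals $(0,1)$, $(-1,0)$, $(-1,1)$, and let $|J|$ be its length. We define
\[
R_{q,\Delta}(x):=\#\{m\in\mathbb{Z}:\ (m,q)=1,\ x-m/q\in\Delta J\},\qquad
\widetilde R_{q,\Delta}:=R_{q,\Delta}-|J|\phi(q)\Delta .
\]
The function $\widetilde R_{q,\Delta}$ has period $1$ and mean zero. The next lemma extends the variance bound of \cite[Theorem 2]{KMY} to one-sided intervals and, more importantly, to arbitrarily long ones.

\begin{lemma}\label{variance}
For $0<\eps<1$, we have
\[
\int_0^1\Big(\sum_q\widetilde R_{q,\Delta_q}(x)\Big)^2dx=|J|\Psi+O_\eps(\Psi^{1+\eps}).
\]
\end{lemma}

\begin{proof}
Put $\sigma:=1-\eps$. Fix $q$ and $r$, and let $W(y)$ be the length of $\Delta_qJ\cap(\Delta_rJ+y)$. Parseval's identity gives
\[
\int_0^1\widetilde R_{q,\Delta_q}\widetilde R_{r,\Delta_r}\,dx=\sum_{j\ne0}c_q(j)c_r(j)\widehat W(j),
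\]
where $c_q(j)$ is Ramanujan's sum. We may write $c_q(j)c_r(j)=\sum_{k|j}G_k$, with $G_k$ supported on the divisors of $[q,r]$, by multiplying together the local identities
\begin{align*}
c_{p^\nu}(j)c_{p^{\nu'}}(j)&=\phi(p^{\nu'})\big(p^\nu\mathbf 1_{p^\nu|j}-p^{\nu-1}\mathbf 1_{p^{\nu-1}|j}\big), && \nu>\nu'\ge0,\\
c_{p^\nu}(j)^2&=(p^{2\nu}-2p^{2\nu-1})\mathbf 1_{p^\nu|j}+p^{2\nu-2}\mathbf 1_{p^{\nu-1}|j}, && \nu\ge1.
\end{align*}
These identities show that $\sum_kG_k/k=\phi(q)\mathbf 1_{q=r}$. They also show that $\sum_k|G_k|k^{-\sigma}$ equals $\phi(q)\phi(r)[q,r]^{-\sigma}$ times a product over $p|qr$, in which primes of the first and the second kind contribute
\[
\frac{1+p^{\sigma-1}}{1-1/p}\le1+4p^{-\eps}\qquad\text{and}\qquad 1+\frac{p^\sigma-1}{(p-1)^2},
\]
respectively. Consequently,
\begin{equation}\label{Gk}
\sum_k\frac{|G_k|}{k^{\sigma}}\ll_\eps\frac{\phi(q)\phi(r)}{[q,r]^{\sigma}}\,g(q,r),
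\qquad g(q,r):=\prod_{p|qr/(q,r)^2}(1+4p^{-\eps}).
\end{equation}

By Poisson summation,
\[
\sum_{j\ne0,\ k|j}\widehat W(j)=\frac{W(0)}k-e_k,\qquad
e_k:=\int_{\mathbb R}W(y)\,dy-\frac1k\sum_{m\ne0}W\Big(\frac mk\Big).
\]
The intervals $\Delta_qJ$ and $\Delta_rJ$ are nested, so $W$ is nondecreasing to the left of $0$ and nonincreasing to the right of $0$. Moreover, $W(0)=|J|\min(\Delta_q,\Delta_r)$ and $\int W=|J|^2\Delta_q\Delta_r$. Comparing the sum with the integral, we get
\[
0\le e_k\le\min\Big(\int W,\ \frac{2W(0)}k\Big)\le4\Delta_q\Delta_r\big(k\max(\Delta_q,\Delta_r)\big)^{-\sigma}.
\]
Together with \eqref{Gk}, this yields
\begin{equation}\label{cov}
\int_0^1\widetilde R_{q,\Delta_q}\widetilde R_{r,\Delta_r}\,dx
=|J|\mu_q\mathbf 1_{q=r}+O_\eps\big(\mu_q\mu_r\,g(q,r)D(q,r)^{\eps-1}\big).
\end{equation}

It remains to sum the error terms. Given $q$ and $r$, let $m\ge0$ be the largest integer such that $\omega_{e^m}(q,r)\ge m$. Then $\omega_{e^i}(q,r)<i$ for all $i>m$, and hence
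\[
\sum_{p|qr/(q,r)^2}p^{-\eps}\le m+1+\sum_{i\ge m+2}ie^{-\eps(i-1)}\le m+O_\eps(1).
\]
Thus $g(q,r)\ll_\eps e^{4m}$. Applying Lemma~\ref{kmy} with $t=e^m$ and summing over $m$, we find that
\[
\sum_{y/2<D(q,r)\le y}\mu_q\mu_r\,g(q,r)D(q,r)^{\eps-1}\ll_{\eps,\eps'}\Psi^{1+\eps}(y/\Psi)^{\eps-\eps'}
\]
whenever $0<\eps'<1$. We finish the proof by summing over $y=2^i\Psi$, $i\in\mathbb Z$, taking $\eps'=\eps/2$ for $i\le0$ and $\eps'=(1+\eps)/2$ for $i>0$.
\end{proof}

We now express our functions in terms of the $\widetilde R_{q,\Delta}$. For a measurable $\theta:(0,\infty)\to[-1,1]$, consider
\begin{equation}\label{rep}
f(x)=\int_0^\infty\theta(\Delta)\widetilde R_{1,\Delta}(x)\,\beta\Delta^{-\beta-1}d\Delta .
\end{equation}
The integral converges absolutely in $L^1(0,1)$ because $\|\widetilde R_{q,\Delta}\|_1\le\phi(q)\min(4\Delta,1)$. If $J=(-1,1)$ and $\theta\equiv1$, then $f=f_\alpha$ almost everywhere. Indeed, $f$ is then even with mean zero, and its $j$th Fourier coefficient, $j\ge1$, is
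\[
\int_0^\infty\frac{\sin2\pi j\Delta}{\pi j}\,\beta\Delta^{-\beta-1}d\Delta
=2\int_0^\infty\frac{\cos2\pi j\Delta}{\Delta^{\beta}}\,d\Delta
=\frac{2\Gamma(\alpha)\cos(\pi\alpha/2)}{(2\pi j)^{\alpha}},
\]
in agreement with \eqref{hurwitz}. For a general $f$ in $\F_\alpha$ and $0<x<1$, we have
\[
f(x)=f(1/2)-\int_0^{1/2}f'(\Delta)\mathbf 1_{x<\Delta}\,d\Delta+\int_0^{1/2}f'(1-\Delta)\mathbf 1_{1-x<\Delta}\,d\Delta .
\]
Subtracting means, we see that $f$ is a linear combination of two functions of the form \eqref{rep}, one with $J=(0,1)$ and one with $J=(-1,0)$. It therefore suffices to prove \eqref{tailclass} for functions of that form.

So let $f$ be given by \eqref{rep}, and put $F(x):=\sum_na_nf(nx)$. Writing each fraction $m/n$ in lowest terms, we obtain $\widetilde R_{1,n\Delta}(nx)=\sum_{q|n}\widetilde R_{q,\Delta}(x)$. Hence
\[
F=\sum_q\int_0^\infty b_q(\Delta)\widetilde R_{q,\Delta}\,\beta\Delta^{-\beta-1}d\Delta,
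\qquad b_q(\Delta):=\sum_{n:\,q|n}\frac{a_n\theta(n\Delta)}{n^{\beta}}.
\]
Let $B_q:=\sup_\Delta|b_q(\Delta)|$. The sum $\sum_q\phi(q)B_q^\rho$ is at most $E(|a|)^\rho$, and it equals $E(a)^\rho$ when $\theta\equiv1$. We may assume that it is not zero, and by homogeneity that it is $1$.

For each $q$ with $B_q>0$, we substitute $\Delta=\Delta_q(h):=(B_q/h)^\rho$, so that $h=B_q\Delta^{-\beta}$. This cuts all the singularities at a common height $h$ and gives
\[
F=\int_0^\infty F_h\,dh,\qquad F_h:=\sum_q\theta_q(h)\widetilde R_{q,\Delta_q(h)},\qquad
\theta_q(h):=\frac{b_q(\Delta_q(h))}{B_q}\in[-1,1].
\]
For the radii $\Delta_q(h)$ we have $\Psi=h^{-\rho}$. The norm $\|F_h\|_2$ is a convex function of the numbers $\theta_q(h)$, so it is largest when they are all $\pm1$. In that case $F_h$ is the difference of two sums to which Lemma~\ref{variance} applies. We conclude that
\[
\|F_h\|_2\ll_\eps h^{-\rho/2}+h^{-\rho(1+\eps)/2}.
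\]
Since $\rho<2$, we may choose $\eps$ such that $\rho(1+\eps)<2$. For $H\ge1$, we then have $F=U_H+V_H+O(1)$, where
\begin{equation}\label{split}
U_H:=\int_0^HF_h\,dh,\qquad \|U_H\|_2\ll H^{1-\rho/2},\qquad
V_H:=\int_H^\infty\sum_q\theta_q(h)R_{q,\Delta_q(h)}\,dh .
\end{equation}
The term $O(1)$ comes from the means, which contribute at most $2\int_H^\infty h^{-\rho}dh$.

The counting function $R_h:=\sum_qR_{q,\Delta_q(h)}$ is nonincreasing in $h$ and has mean $|J|h^{-\rho}$. Therefore $V_H$ vanishes outside the set $\{R_H\ge1\}$, whose measure is at most $2H^{-\rho}$. For large $\lambda$, we get \eqref{tailclass} by taking $H=\lambda$ and applying Chebyshev's inequality to $U_H$. For bounded $\lambda$, both \eqref{tailclass} and \eqref{tailasym} are trivial.

We turn to \eqref{tailasym}, so that now $J=(-1,1)$, $\theta\equiv1$, and $\lambda$ is large. Lemma~\ref{variance} with $\eps=1/2$ shows that $\int_0^1R_h(R_h-1)\,dx\ll h^{-3\rho/2}$ for $h\ge1$. Since $0\le R_h-\mathbf 1_{R_h\ge1}\le R_h(R_h-1)$, it follows that
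\begin{equation}\label{single}
\meas\{R_h\ge2\}\ll h^{-3\rho/2},\qquad \meas\{R_h\ge1\}=2h^{-\rho}+O(h^{-3\rho/2}).
\end{equation}
Let $P(x)$ be the maximum of $B_q|x-m/q|^{-\beta}$ over all reduced fractions $m/q$. Then $\{P>h\}=\{R_h\ge1\}$. Each $\theta_q$ is now a constant $\pm1$, and thus
\[
V_H(x)=\sum_{m/q}\theta_q\max\big(B_q|x-m/q|^{-\beta}-H,\,0\big).
\]
In particular, $|V_H|=\max(P-H,0)$ wherever $R_H\le1$.

We choose $H=\lambda^{3/4}$. By \eqref{split} and \eqref{single}, the set on which $R_H\ge2$ or $|U_H|>\lambda^{1-\delta}$ has measure
\[
\ll\lambda^{-9\rho/8}+\lambda^{3(2-\rho)/4-2+2\delta}\ll\lambda^{-\rho-\delta}.
\]
Outside this set we have $|F|=P+O(\lambda^{1-\delta})$. The second part of \eqref{single}, used with $h=\lambda+O(\lambda^{1-\delta})$, now gives \eqref{tailasym}. \qed

\section{Proof of Theorem~\ref{segment}}\label{segsec}

By \eqref{norms}, we may replace the integral by $E(a)$. Since $\beta\rho=1$, we have
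\begin{equation}\label{E}
E(a)^\rho=\sum_{q}\frac{\phi(q)}q\Big|\sum_{k}\frac{a_{qk}}{k^{\beta}}\Big|^\rho .
\end{equation}
We insert a multiplicative weight, as is done for quadratic forms in \cite{H} and \cite[Section 2]{BHS}. Put $y:=\log N$, and let $\kappa$ be the completely multiplicative function with $\kappa(p)=p^{-\beta}$ for $p\le y$ and $\kappa(p)=y^{-\beta}(y/p)^{1/\gamma}$ for $p>y$. H\"older's inequality gives
\[
E(a)^\rho\le\Big(\sum_{k=1}^\infty\kappa(k)\Big)^{\gamma}\sum_{n\le N}|a_n|^\rho\sum_{k|n}\frac1{k\kappa(k)^{\gamma}}.
\]
As $1/\gamma>1$, we have $\log\sum_k\kappa(k)\ll\sum_p\kappa(p)\ll y^{\alpha}/\log y$. Furthermore, $p^{-1}\kappa(p)^{-\gamma}=\min(p,y)^{-\beta}$, and an integer $n\le N$ has at most $y/\log y$ prime factors exceeding $y$. The logarithm of the sum over $k|n$ is therefore also $O(y^\alpha/\log y)$. This proves the upper bound.

For the lower bound, let $a$ be the indicator function of the divisors of $\prod_{p\le y/2}p$. This product is at most $N$ for large $N$. Then \eqref{E} factors, and
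\[
\frac{E(a)^\rho}{\|a\|_\rho^\rho}=\prod_{p\le y/2}\frac{(1+p^{-\beta})^\rho+1-1/p}2
\ge\prod_{p\le y/2}\Big(1+\frac{\gamma}{2p^{\beta}}\Big).
\]
The logarithm of the last product is $\gg y^\alpha/\log y$. \qed

\section{Proof of the bound from above in Theorem~\ref{main}}\label{above}

In view of \eqref{norms}, it is enough to show that
\begin{equation}\label{upper}
E(a)\le\LL(N)^{C(\alpha)+o(1)}\|a\|_\rho
\end{equation}
for every $a$ with at most $N$ nonzero terms. In this section and the next, we write $K:=\log N$ and $L:=\log\log N$, and $N$ is large. Define $\eta$ and $s$ by
\[
\eta:=\alpha I^\beta K^{-\beta}L^{-\alpha},\qquad \frac1s:=\frac1\rho+\eta .
\]
Then $1<s<\rho$, and $\|a\|_s\le N^\eta\|a\|_\rho$ by H\"older's inequality. This is the only place where the size of the support is used.

For a prime $p$, let $Z_p$ act on sequences $x=(x_i)_{i\ge0}$ by
\[
(Z_px)_i:=\Big(\frac{\phi(p^i)}{p^i}\Big)^{\beta}\sum_{k\ge0}t^kx_{i+k},\qquad t:=p^{-\beta},
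\]
and let $z_p$ be its norm from $\ell^s$ to $\ell^\rho$. If $\mathbf e_i$ is a standard basis vector, then $\|Z_p\mathbf e_i\|_\rho^\rho=p^{-i}\sum_{d|p^i}\phi(d)=1$. By the triangle inequality, $\|Z_px\|_\rho\le(1-t)^{-1}\|x\|_\rho$. Hence
\begin{equation}\label{trivial}
1\le z_p\le(1-p^{-\beta})^{-1}.
\end{equation}
Formula \eqref{E} says that $E(a)$ is the $\ell^\rho$ norm of the image of $a$ under the tensor product of the $Z_p$, taken over the primes dividing some integer in the support of $a$. Because $s\le\rho$, Minkowski's inequality shows that the norm of a tensor product from $\ell^s$ to $\ell^\rho$ is at most the product of the norms. This is the tensorization principle familiar from hypercontractivity; see \cite{B}. We have thus reduced the problem to one prime at a time:
\begin{equation}\label{tensor}
E(a)\le N^\eta\|a\|_\rho\prod_pz_p .
\end{equation}

\begin{lemma}\label{local}
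Put $u_p:=\log(p\eta^\rho)$. As $N\to\infty$, we have, uniformly for $p>Y:=\eta^{-\rho}\log L$,
\[
z_p^\rho\le1+\frac{1+o(1)}p\Big(\frac{\alpha}{\eta u_p}\Big)^{\gamma}.
\]
\end{lemma}

\begin{proof}
It suffices to consider $x\ge0$ with $\|x\|_s=1$ and $\|Z_px\|_\rho>1$. Let $x_m$ be the largest coordinate of $x$. Write $x=x_m\mathbf e_m+x'$ and $\xi:=\|x'\|_\rho$, so that $0<\xi\le\|x'\|_s<1$.

For $A,B\ge0$ we have
\[
(A+B)^\rho\le A^\rho+B^\rho+\rho AB^\gamma,
\]
as we see by differentiating in $A$. We apply this to the coordinates $i<m$ of $Z_px$ with $A=x_m(Z_p\mathbf e_m)_i\le t^{m-i}$ and $B=(Z_px')_i\le\xi/(1-t)$. We apply it to the coordinate $i=m$ with $A=(Z_px')_m\le t\xi/(1-t)$ and $B=x_m(Z_p\mathbf e_m)_m\le1$. For $i>m$ we have $(Z_p\mathbf e_m)_i=0$. Since $\|Z_p\mathbf e_m\|_\rho=1$ and $\|Z_px'\|_\rho^\rho\le\xi^\rho+O(t\xi)$, we obtain
\begin{equation}\label{gain}
\|Z_px\|_\rho^\rho\le\|x\|_\rho^\rho+\rho t\xi^\gamma\big(1+O(t)+O(\xi^{1-\gamma})\big).
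\end{equation}

Next, $x_m^s\le1-\xi^s$ and $\rho-s=\rho s\eta$. This gives two bounds for $\|x\|_\rho$:
\begin{align}
\|x\|_\rho^\rho&\le x_m^{\rho-s}\le(1-\xi^s)^{\rho\eta}\le1-\rho\eta\xi^\rho,\label{loss1}\\
\|x\|_\rho^\rho&\le1-\xi^s+\xi^\rho\le1-\rho s\eta\,\xi^\rho\log(1/\xi).\label{loss2}
\end{align}
As $\|Z_px\|_\rho>1$, it follows from \eqref{gain} and \eqref{loss1} that $\xi\ll t/\eta=e^{-\beta u_p}$. Now $u_p\ge\log\log L\to\infty$, so $\xi=o(1)$ and $s\log(1/\xi)\ge(1-o(1))u_p$. Combining \eqref{gain} and \eqref{loss2}, we arrive at
\[
\|Z_px\|_\rho^\rho\le1+(1+o(1))\rho t\xi^\gamma-(1-o(1))\rho\eta u_p\xi^\rho .
\]
For $A,B>0$, the maximum of $A\xi^\gamma-B\xi^\rho$ over $\xi\ge0$ is $\beta A(\alpha A/B)^\gamma$. The lemma follows because $t^\rho=1/p$.
\end{proof}

We can now estimate the product in \eqref{tensor}. We have $(\eta L)^{-\gamma}\asymp(K/L)^\alpha$, and so \eqref{trivial} gives
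\[
\sum_{p\le Y}\log z_p\ll\frac{Y^\alpha}{\log Y}\ll\frac{\eta^{-\gamma}\log L}{L}=o\big((K/L)^\alpha\big).
\]
Set $L':=\rho\log(1/\eta)$, so that $L'\sim L$ and $u_p=\log p-L'$. Partial summation from Mertens's estimate $\sum_{p\le v}1/p=\log\log v+\mathrm{const}+O(1/\log v)$ yields
\[
\sum_{p>Y}\frac1{pu_p^{\gamma}}\le\int_0^\infty\frac{du}{(u+L')u^{\gamma}}+O\Big(\frac1L\Big)=(I+o(1))L^{-\gamma}.
\]
By \eqref{tensor} and Lemma~\ref{local},
\[
\log\frac{E(a)}{\|a\|_\rho}\le\eta K+(1+o(1))\beta I\Big(\frac\alpha{\eta L}\Big)^\gamma
=(\alpha+\beta+o(1))I^\beta\Big(\frac KL\Big)^\alpha ,
\]
which is \eqref{upper}. \qed

\section{Proof of the bound from below in Theorem~\ref{main}}\label{below}

We write $E(\M)$ for $E(a)$ when $a$ is the indicator function of $\M$. By \eqref{norms}, we need sets $\M$ with $N$ elements such that
\begin{equation}\label{lower}
E(\M)\ge N^\beta\LL(N)^{C(\alpha)-o(1)}.
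\end{equation}
Following the idea of the constructions in \cite{BS,BT}, we divide a long range of primes into blocks and prescribe the number of prime factors in each block. The proof of Lemma~\ref{local} indicates that we should start from the product of all these primes and remove factors from it.

Fix a small $\eps>0$; implied constants may depend on $\eps$. For integers $j$ with $L\le j\le L/\eps^2$, put $u_j:=j\eps$ and $y_j:=Ke^{u_j}$. Let $\mathcal P_j$ be the set of primes in $(e^{-\eps}y_j,y_j]$, and let $r_j:=|\mathcal P_j|$. By the prime number theorem,
\[
\nu_j:=\frac{r_j}{y_j}\sim\frac{1-e^{-\eps}}{L+u_j}
\]
uniformly in $j$, and therefore
\[
S:=\sum_j\frac{\nu_j}{u_j^{\gamma}}\sim I_\eps L^{-\gamma},\qquad
I_\eps:=\frac{1-e^{-\eps}}\eps\int_\eps^{1/\eps}\frac{dv}{(1+v)v^\gamma}.
\]
We choose
\[
k_j:=\Big\lfloor\frac{(1-\eps)K\nu_j}{Su_j^{\rho}}\Big\rfloor,\qquad
\ell_j:=\big\lfloor\nu_j^\beta k_j^\alpha\big\rfloor .
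\]
Uniformly in $j$, we have $k_j\asymp K/L^2$, $r_j/k_j\asymp Le^{u_j}$, and $k_j\ge\ell_j\to\infty$.

Let $Q$ be the product of all the primes in all the blocks. Mertens's theorem gives $\phi(Q)/Q\gg1$. Let $\M_0$ consist of the numbers $Q/m$, where $m$ runs through the divisors of $Q$ with exactly $k_j$ prime factors in $\mathcal P_j$ for every $j$. Then
\[
\log|\M_0|\le\sum_jk_j\log\frac{er_j}{k_j}=(1+o(1))\sum_jk_ju_j\le(1-\eps+o(1))K,
\]
so that $|\M_0|\le N$ for large $N$.

In \eqref{E}, we keep only those $q=Q/m'$ for which $m'$ has exactly $k_j+\ell_j$ prime factors in each $\mathcal P_j$. Such a $q$ divides $\prod_j\binom{k_j+\ell_j}{\ell_j}$ elements $n$ of $\M_0$, and $n/q\le\prod_jy_j^{\ell_j}$ for each of them. Since $\phi(q)/q\ge\phi(Q)/Q$, we get
\begin{align*}
\frac{E(\M_0)^\rho}{|\M_0|}
&\gg\prod_j\binom{r_j}{k_j}^{-1}\binom{r_j}{k_j+\ell_j}\binom{k_j+\ell_j}{\ell_j}^{\rho}y_j^{-\ell_j}\\
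&=\prod_j\binom{r_j-k_j}{\ell_j}\binom{k_j+\ell_j}{\ell_j}^{\gamma}y_j^{-\ell_j}
\ \ge\ \prod_j\frac{\big((1-o(1))\nu_jk_j^\gamma\big)^{\ell_j}}{(\ell_j!)^{\rho}}.
\end{align*}
Now $\nu_jk_j^\gamma\ge\ell_j^\rho$. By Stirling's formula, the last product is therefore at least $\exp\big((\rho-o(1))\sum_j\ell_j\big)$. Moreover,
\[
\sum_j\ell_j\sim\Big(\frac{(1-\eps)K}S\Big)^\alpha\sum_j\frac{\nu_j}{u_j^{\gamma}}
=(1-\eps)^\alpha K^\alpha S^\beta\sim(1-\eps)^\alpha I_\eps^\beta\Big(\frac KL\Big)^\alpha .
\]

Finally, we adjust the cardinality. The quantity $E(\M)^\rho$ is superadditive on disjoint sets because $\rho>1$. It is also invariant under $\M\mapsto d\M$, since by \eqref{tailasym} it is determined by the distribution of the corresponding dilated sum. Let $\M$ be the union of $\lfloor N/|\M_0|\rfloor$ disjoint dilates of $\M_0$, together with enough further integers to make $|\M|=N$. Then
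\[
E(\M)^\rho\ge\frac N2\cdot\frac{E(\M_0)^\rho}{|\M_0|}\ge N\LL(N)^{\rho(1-\eps)^\alpha I_\eps^\beta-o(1)}.
\]
Since $I_\eps\to I$ as $\eps\to0$, we obtain \eqref{lower}. This completes the proof of Theorem~\ref{main}. \qed

\section{Proof of Theorem~\ref{ae}}\label{aesec}

Assume \eqref{weyl}, and fix $C'$ with $C(\alpha)<C'<C$. For large $i$, consider the dyadic subintervals $B$ of $[2^i,2^{i+1})$. Every integer in this range lies in $i+1$ of them. By \eqref{tailclass} and \eqref{upper}, the set of $x$ such that $|\sum_{k\in B}a_kf(n_kx)|>i^{-3}$ for at least one $B$ has measure
\[
\ll i^{3\rho+1}\LL(2^i)^{\rho C'}\sum_{2^i\le k<2^{i+1}}|a_k|^\rho
\ll\sum_{2^i\le k<2^{i+1}}\big(|a_k|\LL(k)^C\big)^\rho .
\]
Every initial segment of $[2^i,2^{i+1})$ is a disjoint union of at most $i+1$ intervals $B$. The Borel--Cantelli lemma therefore shows that, for almost every $x$, the sums over these initial segments are $O(i^{-2})$. Hence the series converges almost everywhere. We get \eqref{growth} by applying this result, with $C'$ in place of $C$, to $a_k=k^{-\beta}\LL(k)^{-C}$ and then using Kronecker's lemma.

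Now let $f(x)=\|x\|^{-\beta}-2^\beta/\alpha$. On $[-1/2,1/2]$, the difference $f_\alpha-f$ equals the smooth even function $\zeta(\beta,1+x)+\zeta(\beta,1-x)+2^\beta/\alpha$. It has mean zero and Fourier coefficients $O(j^{-2})$. Consequently, the $L^2$ norm of $\sum_{n\in\M}(f_\alpha-f)(nx)$ is $O(|\M|^{1/2})$ for every finite set $\M$.

For $i\ge0$, choose a set $\M_i$ satisfying \eqref{lower} with $N=2^i$. Then $|\M_i|^{1/2}=o(E(\M_i))$. By Chebyshev's inequality and \eqref{tailasym} with a large fixed $\lambda$, the periodic sets
\[
A_i:=\Big\{x:\ \Big|\sum_{n\in\M_i}f(nx)\Big|>E(\M_i)\Big\}
\]
have measure $\gg1$ in $(0,1)$ for all large $i$.

We choose positive integers $d_i$ inductively and put $A_i':=\{x\in(0,1):\ d_ix\in A_i\}$. As $d\to\infty$, the function $\mathbf 1_{A_i}(dx)$ tends weakly in $L^2(0,1)$ to its mean. We can therefore take $d_i$ so large that $\min d_i\M_i>\max d_{i-1}\M_{i-1}$ and
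\[
\meas(A_i'\cap A_j')\le\meas(A_i')\meas(A_j')+2^{-i},\qquad j<i.
\]
The function $\sum_{i\le m}\mathbf 1_{A_i'}$ then has mean $\gg m$ and variance $O(m)$. By Chebyshev's inequality, almost every $x$ lies in infinitely many $A_i'$.

Let $(n_k)$ enumerate $\bigcup_id_i\M_i$ in increasing order. For almost every $x$, there are infinitely many $i$ such that
\[
\Big|\sum_{2^i\le k<2^{i+1}}f(n_kx)\Big|>E(\M_i)\ge2^{i\beta}\LL(2^i)^{C(\alpha)-o(1)}.
\]
For such $x$, the bound \eqref{growth} fails for every $C<C(\alpha)$. Given $C<C(\alpha)$, choose $C''$ with $\max(C,0)<C''<C(\alpha)$. The coefficients $a_k=k^{-\beta}\LL(k)^{-C''}$ satisfy \eqref{weyl}. If $\sum_ka_kf(n_kx)$ converged at such an $x$, then Kronecker's lemma would give \eqref{growth} with exponent $C''$. The series thus diverges almost everywhere. \qed

\begin{thebibliography}{99}

\bibitem{ABS} C. Aistleitner, I. Berkes, and K. Seip, \emph{GCD sums from Poisson integrals and systems of dilated functions}, J. Eur. Math. Soc. \textbf{17} (2015), 1517--1546.

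\bibitem{ABSW} C. Aistleitner, I. Berkes, K. Seip, and M. Weber, \emph{Convergence of series of dilated functions and spectral norms of GCD matrices}, Acta Arith. \textbf{168} (2015), 221--246.

\bibitem{B} W. Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. \textbf{102} (1975), 159--182.

\bibitem{BHV} V. Beresnevich, A. Haynes, and S. Velani, \emph{Sums of reciprocals of fractional parts and multiplicative Diophantine approximation}, Mem. Amer. Math. Soc. \textbf{263} (2020), no. 1276.

\bibitem{BHS} A. Bondarenko, T. Hilberdink, and K. Seip, \emph{G\'al-type GCD sums beyond the critical line}, J. Number Theory \textbf{166} (2016), 93--104.

\bibitem{BS} A. Bondarenko and K. Seip, \emph{Large greatest common divisor sums and extreme values of the Riemann zeta function}, Duke Math. J. \textbf{166} (2017), 1685--1701.

\bibitem{BFH} B. Borda, L. Fr\"uhwirth, and M. Hauke, \emph{Limit laws for cotangent and Diophantine sums}, arXiv:2308.12085.

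\bibitem{BT} R. de la Bret\`eche and G. Tenenbaum, \emph{Sommes de G\'al et applications}, Proc. Lond. Math. Soc. \textbf{119} (2019), 104--134.

\bibitem{G} I. S. G\'al, \emph{A theorem concerning Diophantine approximations}, Nieuw Arch. Wiskunde \textbf{23} (1949), 13--38.

\bibitem{H} T. Hilberdink, \emph{An arithmetical mapping and applications to $\Omega$-results for the Riemann zeta function}, Acta Arith. \textbf{139} (2009), 341--367.

\bibitem{KM} D. Koukoulopoulos and J. Maynard, \emph{On the Duffin--Schaeffer conjecture}, Ann. of Math. \textbf{192} (2020), 251--307.

\bibitem{KMY} D. Koukoulopoulos, J. Maynard, and D. Yang, \emph{An almost sharp quantitative version of the Duffin--Schaeffer conjecture}, Duke Math. J. \textbf{174} (2025). Statements are numbered as in arXiv:2404.14628.

\bibitem{M} M. Mikol\'as, \emph{Integral formulae of arithmetical characteristics relating to the zeta-function of Hurwitz}, Publ. Math. Debrecen \textbf{5} (1957), 44--53.

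\end{thebibliography}

\end{document}
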